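\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\e}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ev}{\operatorname{ev}}

\title{A Poincar\'e--Bendixson Embedding Theorem for Generic Almost-Periodic Parabolic Equations on $S^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the skew-product semiflow generated by
\[
u_t=u_{xx}+f(t,x,u,u_x),\quad t>0,\ x\in S^1=\R/2\pi\ZZ,
\]
where $f$ is smooth and almost periodic in $t$. No symmetry, stability or spectral condition is imposed. For an open and dense set of nonlinearities, we prove that the whole chain recurrent set in a given ball, and hence every $\omega$-limit set in that ball, embeds in one almost periodic ordinary differential equation in the plane. This open set contains all time-periodic equations, and it can be reached from any $f$ by adding an arbitrarily small forcing $h(t,x)$ with the same frequencies. For every $f$, each minimal set is residually embedded in the plane. An example shows that exceptional equations have $\omega$-limit sets with fibres of arbitrarily large dimension.
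\end{abstract}

\section{Introduction}

This paper is concerned with the long-time behavior of bounded solutions of
\begin{equation}\label{eq0}
u_t=u_{xx}+f(t,x,u,u_x),\quad t>0,\ x\in S^1=\R/2\pi\ZZ,
\end{equation}
where $f$ and all its derivatives are almost periodic in $t$, uniformly on compact sets.

We work with skew-product semiflows. Let $Y$ be a compact metrizable abelian group, let $\iota:\R\to Y$ be a continuous homomorphism with dense image, and put $\theta\cdot t=\theta+\iota(t)$. The hull $H(f)$ is a flow of this kind, and fixing $Y$ amounts to fixing the admissible frequencies. Equation \eqref{eq0} then belongs to a family
\begin{equation}\label{eq}
u_t=u_{xx}+f(\theta\cdot t,x,u,u_x),\qquad \theta\in Y,
\end{equation}
which generates a local semiflow on $C^1(S^1)\times Y$. Let $\cF$ be the Fr\'echet space of all such nonlinearities (see Section 2.2), and let $\cH\subset\cF$ be the subspace of forcing terms $h(\theta,x)$. We write $\|\cdot\|$ for the norm of $C^1(S^1)$.

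For $R>0$, let $K_R(f)$ be the union of all entire orbits with $\|u\|\le R$, and let $\Lambda_R(f)$ be its chain recurrent set. The set $\Lambda_R(f)$ contains the $\omega$-limit set of every solution that is eventually bounded by $R$. We call $f$ \emph{$R$-planar} if, for each $x_0\in S^1$, the map
\[
\ev(u,\theta)=\big(u(x_0),u_x(x_0),\theta\big)\in\R^2\times Y
\]
is a topological conjugacy from $\Lambda_R(f)$ onto an invariant set of an equation
\begin{equation}\label{ode}
\dot\xi=\cV(\theta\cdot t,\xi),\qquad \xi\in\R^2,
\end{equation}
where $\cV$ is continuous and uniformly Lipschitz in $\xi$.

For autonomous $f$, Fiedler and Mallet-Paret \cite{FM} embedded each $\omega$-limit set in the plane and proved the Poincar\'e--Bendixson theorem. Joly and Raugel \cite{JR} obtained the generic Morse--Smale property. Recently, Cheng, Zhang and Zhou \cite{CZZ} embedded each component of the Birkhoff center in the plane.

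For time-periodic $f$, Sandstede and Fiedler \cite{SF} showed that every periodic planar vector field occurs in \eqref{eq0}. Their construction also applies to smooth almost periodic fields, so a reduction to the plane is the most one can ask for. Tere\v{s}\v{c}\'ak \cite{Te} obtained this reduction for each $\omega$-limit set of the Poincar\'e map.

For almost periodic $f$, the theory for separated boundary conditions is due to Shen and Yi \cite{SY}. On the circle, Shen, Wang and Zhou described the $\omega$-limit sets when $f$ does not depend on $x$. They did so under reflection symmetry \cite{SWZ1}, under restrictions on the center space \cite{SWZ2,SWZ3}, and then without these restrictions \cite{SWZ4}. Their arguments use the rotation invariance of the equation. When $f$ depends on $x$, they embedded stable or linearly stable minimal sets residually in $\R^2\times H(f)$, and they embedded the $\omega$-limit sets of uniformly stable orbits \cite{SWZ3}. See also \cite{Zh} for related results on systems with invariant cones. The general $x$-dependent case is pointed out as open in \cite[Section 1]{SWZ1} and \cite[Section 1.2]{SWZ4}. We treat this case and prove the following theorems.

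\bigskip
\noindent Theorem A. {\it For every $Y$ and $R>0$ there is an open and dense set $\mathcal G_R\subset\cF$ of $R$-planar nonlinearities. Moreover, for every $f\in\cF$ the set $\{h\in\cH:f+h\in\mathcal G_R\}$ is open and dense in $\cH$. In particular, for a residual set of $h\in\cH$, the $\omega$-limit set of every bounded solution of the equation with nonlinearity $f+h$ is conjugate to an invariant set of a planar equation \eqref{ode}. (See Theorems \ref{criterion} and \ref{unmixed}.)}

\medskip
\noindent Theorem B. {\it The set $\mathcal G_R$ contains every autonomous or time-periodic $f\in\cF$. (See Theorems \ref{criterion} and \ref{unmixed}.)}

\medskip
\noindent Theorem C. {\it For every $f\in\cF$, every minimal set is residually embedded into $\R^2\times Y$. (See Theorem \ref{minimal}.)}

\medskip
\noindent Theorem D. {\it For every $N$ there is a smooth limit-periodic $f(t,x,u)$ with an $\omega$-limit set one of whose fibres contains an $N$-dimensional ball. (See Theorem \ref{example}.)}
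\bigskip

Theorem A is the main result. It carries the embedding theorems of \cite{FM,Te} over to almost periodic equations, on every fibre and for all $\omega$-limit sets at once. By Theorem D, the word ``dense'' cannot be replaced by ``all'', even if $\R^2$ is replaced by a larger Euclidean space. For smooth $f$, Theorem B extends Tere\v{s}\v{c}\'ak's theorem from one $\omega$-limit set to the whole chain recurrent set, and shows that it survives all small almost periodic perturbations. Theorem C removes the stability hypotheses of \cite{SWZ3}. The topology of $\cF$ is that of almost periodic functions: it controls all derivatives in $(t,x,u,u_x)$, uniformly in time. When $Y$ is a torus, we do not claim density in topologies that also control derivatives transverse to the flow.

The proof of Theorem A uses the Floquet splitting between functions with at most $2k$ zeros and functions with more. We first show that the embedding can fail only if one chain class carries two invariant measures of opposite types. Along a \emph{low} measure the second bundle contracts, and along a \emph{high} measure the first bundle expands. A zero number argument then shows that no true solution passes from a low measure to a high one. A small forcing turns a chain into a true solution, and for generic $f$ it cannot destroy the two measures. This gives a contradiction.

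The paper is organized as follows. Section 2 collects preliminary material. Section 3 proves the embedding criterion, and Section 4 verifies it for generic and for periodic equations. Section 5 deals with minimal sets. Section 6 contains the example.

\section{Preliminaries}

We recall some facts on chain recurrence and invariant measures, fix the function spaces, and state the properties of zero numbers and Floquet bundles that we need. The letter $C$ denotes constants that may change from line to line, and $|I|$ is the Lebesgue measure of $I\subset\R$.

\subsection{Basic concepts}

Let $d_Y$ be an invariant metric and $m$ the Haar probability on $Y$. Fix $\tau>0$ such that the rotation by $\iota(\tau)$ is minimal; only countably many $\tau$ are excluded.

Let $K$ be a compact metric flow. An \emph{$\e$-chain} is a sequence $(\zeta_i)$ with $d(\zeta_i\cdot\tau,\zeta_{i+1})<\e$. A point is \emph{chain recurrent} if it lies on a closed $\e$-chain for every $\e>0$. A compact invariant set is \emph{chain transitive} if any two of its points are joined by $\e$-chains inside it for every $\e>0$.

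We use the following standard facts \cite{Co,Hu}. These notions do not depend on $\tau$. The components of the chain recurrent set, called \emph{chain classes}, are the maximal chain transitive sets. The $\omega$-limit set of a precompact orbit is chain transitive, and so is a Hausdorff limit of chain transitive sets.

\begin{lemma}[\cite{Co}]\label{conley}
Let $A,A^*\subset K$ be disjoint compact invariant sets. Suppose that $\omega(\zeta)\subset A$ for $\zeta\notin A^*$ and $\alpha(\zeta)\subset A^*$ for $\zeta\notin A$. Then $(A,A^*)$ is an attractor--repeller pair. In particular, all chain recurrent points lie in $A\cup A^*$, and for small $\e$ no $\e$-chain leads from $A$ to $A^*$.
\end{lemma}

For a flow over $Y$, we denote the projection by $\pi$, the fibres by $K_\theta$, and fibre products by $K\times_YK'$. If $Y$ is not a point, each coset of the kernel of a nontrivial character is a global cross-section with constant return time. A finite invariant measure $\mu$ on $K$ projects to a multiple of $m$. Thus $\mu=\int\mu_\theta\,dm$ with $\mu_\theta$ carried by $K_\theta$. We choose the $\mu_\theta$ so that $\mu_{\theta\cdot t}=\mu_\theta\cdot t$ for all $t$ and all $\theta$ in an invariant set of full measure.

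\subsection{Almost-periodic nonlinearities}

The space $\cF$ consists of the functions $f(\theta,x,u,p)$ such that $(t,x,u,p)\mapsto f(\theta\cdot t,x,u,p)$ is $C^\infty$ and all its derivatives are jointly continuous in $(\theta,t,x,u,p)$. It carries the topology of locally uniform convergence of all these derivatives.

It is convenient to regard entire solutions as points. Let
\[
Z=C^\infty(\R\times S^1)\times Y,\qquad (U,\theta)\cdot t=(U(t+\cdot),\theta\cdot t).
\]
We give $Z$ the maximum of $d_Y$ and a translation-invariant Fr\'echet metric, and write $U(t)=U(t,\cdot)$. By backward uniqueness, $K_R(f)$ can be identified with the set of $(U,\theta)\in Z$ such that $U$ solves \eqref{eq} on $\R$ and $\sup_t\|U(t)\|\le R$. Interior parabolic estimates give the following property, which is behind all compactness arguments below:
\begin{equation}\label{compact}
\text{if $g_j\to f$ and $\zeta_j\in K_R(g_j)$, then a subsequence of $\zeta_j$ converges in $Z$ to a point of $K_R(f)$.}
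\end{equation}

If $U,V$ solve \eqref{eq} with nonlinearity $g$ and the same $\theta$, then $v=U-V$ solves
\begin{equation}\label{lin}
v_t=v_{xx}+a(t,x)v_x+b(t,x)v,
\end{equation}
where $(a,b)$ is the pair
\[
\beta_g(U,V,\theta)=\int_0^1(g_p,g_u)\big(\theta\cdot t,x,V+sv,V_x+sv_x\big)\,ds .
\]
We use this notation also when $U$ and $V$ are not solutions.

\subsection{Zero number function}

Let $z(v)$ be the number of zeros of $v\in C^1(S^1)$. If all zeros are simple, then $z(v)$ is even and $z$ is constant near $v$.

\begin{lemma}[\cite{An}]\label{zero}
Let $a,b$ be bounded and Lipschitz, and let $v$ solve \eqref{lin} with $0\ne v(s)\in C^1(S^1)$. Then $z(v(t))$ is nonincreasing for $t\ge s$ and finite for $t>s$. If $v(t)$ has a multiple zero, then $z(v(t'))>z(v(t''))$ for $s<t'<t<t''$.
\end{lemma}

In particular, $v(t)$ has only simple zeros for a dense set of times. Consider the three properties ``$z\le 2k$'', ``$z>2k$'' and ``$z$ is constant''. Each of them therefore passes from solutions having it on intervals exhausting $\R$ to any nonzero limit solution.

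Two points $(U,\theta),(V,\theta)\in K_R(g)$ form a \emph{drop-free} pair if $U=V$ or $z(U(t)-V(t))$ is constant on $\R$. In the second case all zeros are simple at all times. A subset of a fibre is drop-free if all its pairs are. The next observation is the recurrence argument of the ergodic Poincar\'e--Bendixson theorem (cf.\ \cite{Sl}).

\begin{lemma}\label{support}
If $\mu$ is a finite invariant measure on $K_R(g)$, then $\supp\mu_\theta$ is drop-free for all $\theta$ in an invariant set of full measure.
\end{lemma}

\begin{proof}
The pairs that are not drop-free form an open invariant subset of $K_R(g)\times_YK_R(g)$. By Lemma \ref{zero}, none of them is recurrent. By the Poincar\'e recurrence theorem, this set is null for $\int\mu_\theta\times\mu_\theta\,dm$. Being open, it misses $\supp\mu_\theta\times\supp\mu_\theta$ for almost every $\theta$.
\end{proof}

\subsection{Invariant subspaces for linear parabolic equations on $S^1$}

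Let $\cB$ be the set of pairs $\beta=(a,b)$ whose norm in $W^{2,\infty}(\R\times S^1)$ is at most a given constant. With locally uniform convergence and time translation, $\cB$ is a compact flow. Let $\Psi(t,\beta)$ be the solution operator of \eqref{lin}. The following result is due to Chow, Lu and Mallet-Paret \cite{CLM}; for this form on the circle see \cite[Section 2.4]{SWZ3}.

\begin{lemma}\label{floquet}
There are invariant spaces $W_n(\beta)$, $n\ge0$, with $\dim W_0=1$ and $\dim W_n=2$ for $n\ge1$, such that each $v\in L^2(S^1)$ has a unique expansion $v=\sum v_n$ with $v_n\in W_n(\beta)$. Nonzero vectors in $W_{n_1}\oplus\dots\oplus W_{n_2}$ generate entire solutions with $2n_1\le z\le 2n_2$.

Let $E_k=W_0\oplus\dots\oplus W_k$, and let $F_k$ be the closed span of the other $W_n$. The projection $P_k(\beta)$ onto $E_k$ along $F_k$ is continuous in $\beta$. There are $C,\mu>0$, independent of $\beta$, such that
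\[
\|\Psi(t,\beta)w\|_{L^2}\le Ce^{-\mu t}\|\Psi(t,\beta)v\|_{L^2},\qquad t\ge0,
\]
for all $L^2$-unit vectors $v\in E_k(\beta)$ and $w\in F_k(\beta)$.
\end{lemma}

The operator $\Psi(1,\beta):L^2\to C^1$ is bounded and depends continuously on $\beta$. Hence the splitting and the exponential separation also hold in $C^1(S^1)$, and the unit sphere bundle of $E_k$ is compact in $\cB\times C^1(S^1)$. From now on we work in $C^1(S^1)$.

\begin{lemma}\label{rates}
For each $k\ge0$ there are a continuous function $\phi_k:\cB\to\R$ and constants $\gamma_k,C>0$ with the following properties.
\begin{itemize}
\item[\rm(i)] For $t\ge0$, $v\in E_k(\beta)$ and $w\in F_k(\beta)$,
\begin{align*}
\|\Psi(t,\beta)v\|&\ge C^{-1}\|v\|\exp\int_0^t\big(\phi_k(\beta\cdot r)+3\gamma_k\big)dr,\\
\|\Psi(t,\beta)w\|&\le C\|w\|\exp\int_0^t\big(\phi_k(\beta\cdot r)-3\gamma_k\big)dr.
\end{align*}
\item[\rm(ii)] If $z(\Psi(1,\beta)v)>2k$, then $\|v\|\le C\|v-P_k(\beta)v\|$.
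\item[\rm(iii)] If $v$ ranges over a compact subset of $C^1(S^1)\setminus\{0\}$ and $z(v)\le2k$, then $\|P_k(\beta)v\|$ is bounded away from zero, uniformly in $\beta$.
\end{itemize}
Moreover, there is $k_0$ such that:
\begin{itemize}
\item[\rm(iv)] $\int_0^t(\phi_{k_0}(\beta\cdot r)+3\gamma_{k_0})\,dr\le C$ for all $\beta$ and $t\ge0$, and every bounded entire solution of \eqref{lin} lies in $E_{k_0}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $n_T(\beta)$ be the minimum of $\|\Psi(T,\beta)v\|$ over unit vectors $v\in E_k(\beta)$. Choose $T,\gamma_k>0$ such that $\|\Psi(T,\beta)|_{F_k}\|\le e^{-6\gamma_kT}n_T(\beta)$ for all $\beta$. Put $\phi_k=T^{-1}\log n_T-3\gamma_k$. Cut $[0,t]$ at the points of $s+T\ZZ$, multiply the estimates for the pieces, and average their logarithms over $s\in[0,T]$. This gives (i).

(ii) Otherwise there are unit vectors $v_j$ with $z(\Psi(1,\beta_j)v_j)>2k$ such that $(\beta_j,v_j)\to(\beta,v)$ and $v\in E_k(\beta)$. At some time in $(0,1)$ the solution from $v$ has at most $2k$ zeros, all simple. The same holds for $v_j$ with $j$ large, contrary to Lemma \ref{zero}.

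(iii) Otherwise we obtain in the limit a vector $0\ne v\in F_k(\beta)$ with $z(\Psi(t,\beta)v)\le 2k$ for $t>0$. Let $n>k$ be the first index with $v_n\ne0$. By exponential separation, $\Psi(t,\beta)v/\|\Psi(t,\beta)v\|$ converges along some sequence $t\to\infty$ to a unit vector of the bundle $W_n$. This vector has $2n$ simple zeros, a contradiction.

(iv) The maps $\Psi(1,\beta):L^2\to H^1$ are uniformly bounded, so the $i$th singular value of $\Psi(1,\beta)$ on $L^2$ is at most $C/i$. For large $k_0$, these maps therefore do not increase $(2k_0+1)$-dimensional volumes. Hence $n_t(\beta)\le C$ for all $t\ge0$, and (i) gives the first claim. It follows that $F_{k_0}$ is exponentially contracted. So the $F_{k_0}$-component of a bounded entire solution vanishes.
\end{proof}

\section{Structure of $\omega$-limit sets}

In this section we give a sufficient condition for $f$ and all nearby nonlinearities to be $R$-planar. Fix $f\in\cF$ and $R>0$, and put $K=K_R(f)$.

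By \eqref{compact}, there are a neighborhood $\cN$ of $f$ and a constant $M_0$ such that $\|U\|_{C^3(\R\times S^1)}\le M_0-1$ on $K_R(g)$ for $g\in\cN$. Let
\[
Z_0=\{(U,\theta)\in Z:\|U\|_{C^3(\R\times S^1)}\le M_0\}.
\]
After shrinking $\cN$, we can choose $\cB$ to contain $\beta_g(U,V,\theta)$ for all $g\in\cN$ and $(U,\theta),(V,\theta)\in Z_0$. For $0\le k\le k_0$, put
\[
\phi(U,\theta)=\phi_k\big(\beta_f(U,U,\theta)\big),\qquad\gamma=\gamma_k .
\]
The function $\phi$ is bounded and continuous on $Z_0$. It is always defined through $f$, even when we consider a nearby $g$. The following notions refer to a fixed level $k$.

An ergodic probability measure $\nu$ on $Z_0$ is \emph{low} if $\int\phi\,d\nu\le-\gamma$, and \emph{high} if $\int\phi\,d\nu\ge\gamma$. A point $\zeta\in Z_0$ is \emph{$\Gamma$-stable}, respectively \emph{$\Gamma$-unstable}, if for all $t\ge0$
\[
\int_0^t\phi(\zeta\cdot r)\,dr\le\Gamma+\gamma t,\qquad\text{respectively}\qquad
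\int_{-t}^0\phi(\zeta\cdot r)\,dr\ge-\Gamma-\gamma t .
\]
A compact invariant set is \emph{of stable type} if all its points are $\Gamma$-stable for one $\Gamma$. Sets \emph{of unstable type} are defined in the same way.

A compact invariant set without a high measure is of stable type. Indeed, all its invariant probabilities satisfy $\int\phi<\gamma$, so the Krylov--Bogolyubov argument gives $T$ with $\int_0^T\phi<\gamma T$ everywhere on the set. Likewise, a compact invariant set without a low measure is of unstable type.

We call a set \emph{mixed} if, at some level $k\le k_0$, it carries both a low and a high measure.

\begin{theorem}\label{criterion}
Assume that no chain class of $K_R(f)$ is mixed. Then the following hold for every $g$ in a neighborhood of $f$ in $\cF$.
\begin{itemize}
\item[\rm(i)] Every fibre of $\Lambda_R(g)$ is drop-free. There is $c>0$ such that the difference $v$ of any two solutions in the same fibre satisfies $|v(t,x)|+|v_x(t,x)|\ge c\|v(t)\|$ for all $t,x$.
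\item[\rm(ii)] $g$ is $R$-planar.
\item[\rm(iii)] For each chain class of $K_R(g)$ there is $k$ such that the linearized equation over the class expands $E_{k-1}$ and contracts $F_k$, at uniform exponential rates. Here $E_{-1}=\{0\}$.
\end{itemize}
\end{theorem}

Thus each chain class is uniformly hyperbolic outside one Floquet bundle, whose dimension is at most two. The proof needs three lemmas.

\begin{lemma}\label{local}
After shrinking $\cN$, there is $\delta>0$ with the following property. For each $\Gamma\ge0$ and $\rho\in(0,\delta]$ there are $\eta\in(0,\rho)$ and a function $e:[0,\infty)\to(0,\rho]$, with $e(r)\to0$ as $r\to\infty$, such that the statements below hold. Let $g\in\cN$, let $\zeta=(V,\theta)$ and $(U,\theta)$ belong to $Z_0$ and solve the equation with nonlinearity $g$ on $[s,t]$, and put $v=U-V$.
\begin{itemize}
\item[\rm(a)] If $\zeta\cdot s$ is $\Gamma$-stable, $z(v(t))>2k$ and $\|v(s)\|\le\eta$, then $\|v(t)\|<e(t-s)$.
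\item[\rm(b)] If $\zeta\cdot t$ is $\Gamma$-unstable, $z(v(s))\le2k$ and $\|v(t)\|\le\eta$, then $\|v(s)\|<e(t-s)$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose first that $\|v\|\le\delta$ on $[s,t]$. On this interval, $\beta=\beta_g(U,V,\theta)$ is uniformly close to $\beta_f(V,V,\theta)$. The function $\phi_k$ is uniformly continuous on $\cB$. Hence, if $\delta$ and $\cN$ are small, $|\phi_k(\beta\cdot r)-\phi(\zeta\cdot r)|\le\gamma$ for all $r\in[s,t]$ outside a bounded distance from the endpoints. Lemma \ref{rates}(i), with (ii) applied at time $t-1$, gives
\begin{equation}\label{upper}
\|v(t)\|\le C\|v(s)\|\exp\int_s^t(\phi(\zeta\cdot r)-2\gamma)\,dr\qquad\text{if }z(v(t))>2k.
\end{equation}
For $t-s\le1$ this estimate is trivial. Since $v(s)$ is bounded in $C^3$, parts (i) and (iii) give, for each $\rho'>0$, a constant $c(\rho')>0$ such that
\begin{equation}\label{lower}
\|v(t)\|\ge c(\rho')\exp\int_s^t(\phi(\zeta\cdot r)+2\gamma)\,dr\qquad\text{if }z(v(s))\le2k,\ \|v(s)\|\ge\rho'.
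\end{equation}
Choose $\eta<\rho$ with $Ce^\Gamma\eta<\rho$ and $\eta<c(\rho)e^{-\Gamma}$.

In case (a), $z(v)>2k$ on all of $[s,t]$. As long as $\|v\|\le\delta$, estimate \eqref{upper} gives $\|v(r)\|<\rho e^{-\gamma(r-s)}$. So $\|v\|$ never reaches $\delta$, and (a) follows.

In case (b), $z(v)\le2k$ on all of $[s,t]$. If $\|v\|$ took the value $\rho$, then \eqref{lower}, applied from the last such time, would give $\|v(t)\|\ge c(\rho)e^{-\Gamma}>\eta$. Thus $\|v\|<\rho$ on $[s,t]$. If $\|v(s)\|\ge\rho'$, then \eqref{lower} gives $\eta\ge c(\rho')e^{-\Gamma+\gamma(t-s)}$, which bounds $t-s$ in terms of $\rho'$. This proves (b).
\end{proof}

Let $g\in\cN$ and let $S\subset K_R(g)$ be compact and invariant. For a pair in $S\times_YK_R(g)$, let $v$ be the difference of the two solutions. Define the sets of pairs
\[
\Delta=\{v=0\},\quad A=\{v\neq0,\ z(v(t))\le2k\ \forall t\},\quad B=\{v\ne0,\ z(v(t))>2k\ \forall t\}.
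\]
Let $A'\subset A$ and $B'\subset B$ be the subsets on which $\inf_t\|v(t)\|>0$.

\begin{lemma}\label{pairs}
If $S$ is of stable type, then $(A\cup\Delta,B')$ is an attractor--repeller pair in $S\times_YK_R(g)$. If $S$ is of unstable type, then $(A',B\cup\Delta)$ is one.
\end{lemma}

\begin{proof}
The sets $A\cup\Delta$ and $B\cup\Delta$ are closed. Let $S$ be of stable type, and take $\eta$ from Lemma \ref{local}. A pair in $B$ with $\|v(s)\|\le\eta$ for some $s$ satisfies $v(t)\to0$ as $t\to\infty$. Hence $B'$ is the subset of $B$ on which $\inf_t\|v(t)\|\ge\eta$, and it is compact.

For a pair outside $B'$, either $v(t)\to0$ or $z(v(t))\le2k$ for large $t$. So its $\omega$-limit set lies in $A\cup\Delta$. For a pair outside $A\cup\Delta$, there is $t$ with $v(t)\ne0$ and $z(v(t))>2k$. Lemma \ref{local}(a) then gives $\|v(s)\|>\eta$ for all sufficiently negative $s$. So its $\alpha$-limit set lies in $B'$. Lemma \ref{conley} now applies.

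The second statement follows in the same way from Lemma \ref{local}(b), with time reversed and with $A$ and $B$ exchanged.
\end{proof}

A chain may drift in the base, whereas a solution cannot. The next lemma removes this drift.

\begin{lemma}\label{chains}
{\rm(a)} Let $S\subset Z$ be chain transitive, let $\zeta,\zeta'\in S$, and let $\e>0$. There is an $\e$-chain $(\zeta_i)_{i\ge0}$ in $S$ that starts at $\zeta$, passes through both $\zeta$ and $\zeta'$ with bounded gaps, and satisfies
\begin{equation}\label{tight}
d_Y(\pi\zeta_i,\pi\zeta_0\cdot i\tau)<\e\qquad\text{for all }i.
\end{equation}
{\rm(b)} If $S_1,S_2\subset Z$ are chain transitive, then every point of $S_1\times_YS_2$ is chain recurrent in $S_1\times_YS_2$.
\end{lemma}

\begin{proof}
(a) Call $o_i=\pi\zeta_i-\pi\zeta_0\cdot i\tau\in Y$ the \emph{offset} of a chain, and $d_Y(o_i,0)$ its size. In one step the offset changes by at most the size of the jump.

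Let $M\subset S$ be minimal for the time-$\tau$ map, so that $\pi M=Y$. Cover $M$ by finitely many closed subsets of diameter less than $\e/4$. One of them, say $D$, has a projection with nonempty interior. Choose $\zeta^*\in D$ and $r<\e/4$ such that $\pi D$ contains the $2r$-ball about $\pi\zeta^*$. We call the open $r$-ball about $\zeta^*$ in $S$ a \emph{station}.

Every forward orbit of the time-$\tau$ map in $S$ enters a station. By compactness there are finitely many stations, an integer $n$ and $\e'>0$ such that every $\e'$-chain meets one of these stations within its next $n$ steps. We may assume that $(n+1)\e'$ is smaller than all their radii.

Run repeatedly along a closed $\e'$-chain through $\zeta$ and $\zeta'$. Suppose that we arrive at a point $\xi$ of a station with an offset $o$ of size less than $r$. There are $\xi_1,\xi_2\in D$ with $\pi\xi_1=\pi\xi-o$ and $\pi\xi_2=\pi\xi$. By minimality, $d(\xi_1\cdot l\tau,\xi_2)<\e'$ for some $l\ge1$ that is bounded independently of $\xi_1,\xi_2$. Replace the point $\xi$ by the string
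\[
\xi_1,\ \xi_1\cdot\tau,\ \dots,\ \xi_1\cdot(l-1)\tau,\ \xi .
\]
The two new jumps are smaller than $\e'+r+\e/4<\e$. The offset is zero at the inserted points and has size less than $\e'$ at the final point $\xi$. If we do this at every arrival in a station, the size of the offset stays below $(n+1)\e'$. This proves (a).

(b) Let $(\zeta^1,\zeta^2)\in S_1\times_YS_2$. Take chains as in (a) that start at $\zeta^1$ and $\zeta^2$ and return to these points at sets of indices $N_1$ and $N_2$ with bounded gaps. The distance from $n\in N_1$ to the next element of $N_2$ takes finitely many values, so it takes one value twice. This gives closed $\e$-chains through $\zeta^1$ and $\zeta^2$ of the same length. By \eqref{tight}, the projections of corresponding points are within $4\e$ of each other. By compactness, the product chain lies within $o(1)$ of $S_1\times_YS_2$ as $\e\to0$. Moving its points into this set proves (b).
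\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
We first show that $K_R(g)$ has no mixed chain class when $g$ is close to $f$. Otherwise there are $g_j\to f$ and chain classes $S_j\subset K_R(g_j)$ that are mixed at the same level $k$. By \eqref{compact}, a subsequence of $S_j$ converges to a chain transitive set $S\subset K$. Weak limits give invariant probabilities on $S$ with $\int\phi\le-\gamma$ and with $\int\phi\ge\gamma$. Among their ergodic components there are a low and a high measure, contrary to the hypothesis.

Fix $g$ close to $f$. At each level $k\le k_0$, every chain class of $K_R(g)$ is then of stable or of unstable type.

(i) Take a pair in $S_1\times_YS_2$, where $S_1,S_2$ are chain classes. Suppose it is not drop-free. Then $z(v(s))>z(v(t))=2k$ for some $s<t$, and $k\le k_0$ by Lemma \ref{rates}(iv). At level $k$ the pair lies outside $A\cup B\cup\Delta$. By Lemma \ref{pairs}, it is not chain recurrent in $S_1\times_YK_R(g)$. This contradicts Lemma \ref{chains}(b).

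The unit vectors of $E_{k_0}$ that generate entire solutions with constant zero number form a compact subset of $\cB\times C^1(S^1)$. They have only simple zeros. Each normalized difference is one of them, and the lower bound follows.

(ii) By (i), $\ev$ is injective on the compact set $\Lambda_R(g)$. On its image define
\[
\cV\big(\theta,(U,U_x)(0,x_0)\big)=(U_t,U_{xt})(0,x_0).
\]
Let $v$ be a difference of two solutions in one fibre. Interior estimates, the inclusion $v(0)\in E_{k_0}$ and part (i) give, in turn,
\[
|(v_t,v_{xt})(0,x_0)|\le C\|v(-1)\|\le C\|v(0)\|\le C|(v,v_x)(0,x_0)|.
\]
Thus $\cV$ is continuous, and uniformly Lipschitz on fibres. By compactness, there is a concave modulus of continuity $\varpi$ with
\[
|\cV(\theta,\xi)-\cV(\theta',\xi')|\le C|\xi-\xi'|+\varpi(d_Y(\theta,\theta')).
\]
The right-hand side is a pseudometric. McShane's formula extends each component of $\cV$ to $Y\times\R^2$ with the same bound. By construction, $\ev$ maps orbits to orbits of \eqref{ode}.

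(iii) Let $k$ be the first level at which the class is of stable type. It exists by Lemma \ref{rates}(iv). If $k\ge1$, the class is of unstable type at level $k-1$. At each level, $\phi$ changes by at most $\gamma$ when $\beta_f$ is replaced by $\beta_g$. The claim now follows from Lemma \ref{rates}(i).
\end{proof}

\section{$\omega$-limit sets of generic and of periodic equations}

We now verify the hypothesis of Theorem \ref{criterion}.

\begin{theorem}\label{unmixed}
Let $R>0$.
\begin{itemize}
\item[\rm(i)] Assume that $\iota$ is injective, and let $f_0\in\cF$. For $f$ in a residual subset of $f_0+\cH$, no chain class of $K_R(f)$ is mixed.
\item[\rm(ii)] If $f(\theta\cdot P,x,u,p)\equiv f(\theta,x,u,p)$ for some $P>0$, then no chain class of $K_R(f)$ is mixed.
\end{itemize}
\end{theorem}

Let $\mathcal G_R$ be the interior of the set of $R$-planar nonlinearities. If $\iota$ is not injective, every $f\in\cF$ is periodic. So Theorems \ref{criterion} and \ref{unmixed} imply Theorems A and B. The last assertion of Theorem A follows by intersecting over integer $R$.

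We begin with a countable family of closed sets that does not depend on $f$. A \emph{basic ball} is a closed ball in $Z$ with rational radius and with center in a fixed countable dense set. For a finite union $Q$ of basic balls and a rational $\e\in(0,1)$, put
\begin{align*}
G_-(Q,\e)&=\big\{\zeta:\ |\{r\in[0,t]:\zeta\cdot r\notin Q\}|\le\e t\ \text{ for all }t>0\big\},\\
G_+(Q,\e)&=\big\{\zeta:\ |\{r\in[-t,0]:\zeta\cdot r\notin Q\}|\le\e t\ \text{ for all }t>0\big\}.
\end{align*}
These sets are contained in $Q$, and they are closed by Fatou's lemma.

Now fix $f$, keep the notation of Section 3, and suppose that $K$ carries a low measure $\nu_-$ and a high measure $\nu_+$ at level $k$. Fix a rational $\e\in(0,1/100]$ with $\e\sup|\phi|\le\gamma$. By the ergodic theorem, for large $\ell$ the average $\bar\phi(\zeta)=\ell^{-1}\int_0^\ell\phi(\zeta\cdot r)\,dr$ satisfies
\[
\nu_\pm\{\pm\bar\phi\ge\gamma/2\}\ge1-\e^2.
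\]
Choose disjoint finite unions of basic balls $Q_\pm\supset K\cap\{\pm\bar\phi\ge\gamma/2\}$ such that $\pm\bar\phi>0$ on $Q_\pm\cap Z_0$. Put $G_\pm=G_\pm(Q_\pm,\e)$. The maximal ergodic inequality gives
\begin{equation}\label{mass}
\nu_\pm(G_\pm)\ge1-\e .
\end{equation}
The integrals of $\phi$ and $\bar\phi$ along any orbit segment differ by at most $\Gamma=\ell\sup|\phi|$. Hence the points of $G_-\cap Z_0$ are $\Gamma$-stable, and those of $G_+\cap Z_0$ are $\Gamma$-unstable.

The following lemma is the key step. It says that a true solution cannot first follow low orbits and later follow high ones.

\begin{lemma}\label{ascent}
There are $\eta>0$ and a neighborhood $\cN'\subset\cN$ of $f$ with the following property. Let $g\in\cN'$ and $\sigma\in Y$, and let $D\subset K_R(g)_\sigma$ be compact and drop-free. Let $I_-<I_+$ be closed intervals of the same length $L>0$. Let $(X,\sigma)\in Z_0$ solve the equation with nonlinearity $g$ on an interval containing both. Let $T_\pm$ be the set of $t\in I_\pm$ for which some $\zeta=(V,\sigma)\in D$ satisfies
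\begin{equation}\label{good}
\zeta\cdot t\in G_\pm,\qquad\|V(t)-X(t)\|\le\eta,\qquad|\{r\in I_\mp:\zeta\cdot r\notin Q_\pm\}|\le3\e L .
\end{equation}
Then $|T_-|<L/2$ or $|T_+|<L/2$.
\end{lemma}

\begin{proof}
The sets $Q_\pm$ are closed and disjoint, and a point of $K$ is determined by $(U(0),\theta)$. By \eqref{compact}, there is $\rho\in(0,\delta]$ such that, for $g$ near $f$,
\begin{equation}\label{apart}
\|V_+(0)-V_-(0)\|\ge2\rho\qquad\text{whenever }(V_\pm,\theta)\in K_R(g)\cap Q_\pm .
\end{equation}
Take $\eta$ from Lemma \ref{local} for these $\Gamma$ and $\rho$. A nonzero limit of differences of drop-free pairs has only simple zeros. So we can decrease $\eta$ and choose $\cN'$ such that the following holds for $g\in\cN'$: if $v$ is the difference of a drop-free pair in $K_R(g)$ and $\|v(0)\|\ge2\rho$, then $z$ is constant on the closed $\eta$-ball about $v(0)$.

Suppose that $|T_\pm|\ge L/2$. The conditions \eqref{good} define compact subsets of $I_\pm\times D$, so we can select $\zeta=\zeta^\pm_t$ as a Borel function of $t\in T_\pm$. By Fubini's theorem, the pairs $(s,t)\in T_-\times T_+$ with
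\[
\zeta^-_s\cdot t\notin Q_-\qquad\text{or}\qquad\zeta^+_t\cdot s\notin Q_+
\]
form a set of area at most $6\e L^2<L^2/4$. Choose $(s,t)\in T_-\times T_+$ outside this set, and write $\zeta^-_s=(V_-,\sigma)$ and $\zeta_t^+=(V_+,\sigma)$.

By \eqref{apart}, $\|V_+-V_-\|\ge2\rho$ at both times $s$ and $t$. The solution $X$ is $\eta$-close to $V_-$ at time $s$ and to $V_+$ at time $t$. Let $n$ be the constant zero number of $V_+-V_-$. Then
\[
z\big(X(s)-V_+(s)\big)=n=z\big(X(t)-V_-(t)\big),
\]
and both differences have norm at least $\rho$. If $n>2k$, this contradicts Lemma \ref{local}(a) for $X-V_-$. If $n\le2k$, it contradicts Lemma \ref{local}(b) for $X-V_+$.
\end{proof}

The next lemma shows that, for generic $f$, invariant measures persist fibre by fibre under small forcing. The general plan of combining semicontinuity with a perturbation on a Rokhlin tower is familiar from Bochi's work on Lyapunov exponents \cite{Bo}.

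\begin{lemma}\label{persist}
For $f$ in a residual subset of $f_0+\cH$ the following holds. Let $H$ be the intersection of a basic ball with any of the sets $G_\pm(Q,\e)$, let $\nu$ be an invariant probability on $K_R(f)$, and let $\e'>0$. Then for all sufficiently small $h\in\cH$ there is a finite invariant measure $\mu$ on $K_R(f+h)$ with
\[
m\{\theta:\ \nu_\theta(H)>0,\ \mu_\theta(H)=0\}<\e' .
\]
\end{lemma}

\begin{proof}
For $H$ as above, $n\in\mathbb N$, and $w$ in a countable dense subset of $C(Y,[0,1])$, put
\[
J(g)=\sup_\mu\int_Yw(\theta)\min\{1,n\mu_\theta(H)\}\,dm(\theta).
\]
The supremum is over invariant measures of mass at most one on $K_R(g)$.

We claim that $J$ is upper semicontinuous. Let $g_j\to g$, and let $\mu^j$ be such measures for $g_j$. By \eqref{compact}, we may assume that they converge weakly to such a measure $\mu$ for $g$. For $q\in C(Y,[0,1])$ we have $\min\{1,s\}\le1-q+qs$. Since $H$ is closed,
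\[
\limsup_j\int w\min\{1,n\mu^j_\theta(H)\}\,dm\le\int w(1-q)\,dm+n\int_H(wq)\circ\pi\,d\mu .
\]
Let $q$ tend in $L^1(m)$ to the indicator of $\{n\mu_\theta(H)<1\}$. The right-hand side tends to $\int w\min\{1,n\mu_\theta(H)\}\,dm\le J(g)$. This proves the claim.

The common continuity points of these countably many functions on the Baire space $f_0+\cH$ form a residual set. Let $f$ be one of them, and put $Y_H=\{\nu_\theta(H)>0\}$. Choose $w$ within $\e'/3$ of $1_{Y_H}$ in $L^1(m)$, and then $n$ so large that $J(f)>m(Y_H)-2\e'/3$. For small $h$, the same inequality holds for $J(f+h)$. Hence for some $\mu$ the set $Y_H\cap\{\mu_\theta(H)>0\}$ has measure greater than $m(Y_H)-\e'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unmixed}{\rm(i)}]
Let $f$ be as in Lemma \ref{persist}. Suppose that a chain class $S$ carries a low measure $\nu_-$ and a high measure $\nu_+$ at level $k$. We construct a configuration that Lemma \ref{ascent} excludes.

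\emph{Step 1: two typical orbits.} Cover $K$ by basic balls $O_1,\dots,O_q$ so small that $\|U(0)-V(0)\|\le\eta$ for any two points $(U,\theta),(V,\theta')$ of the same ball. Put $H_i^\pm=O_i\cap G_\pm$. Choose compact sets $\check Y_i^\pm$ and open sets $\hat Y_i^\pm$ with
\[
\check Y_i^\pm\subset\{\theta:\nu_{\pm,\theta}(H_i^\pm)>0\}\subset\hat Y_i^\pm,\qquad m(\hat Y_i^\pm\setminus\check Y_i^\pm)<\frac{\e}{2q}.
\]
By \eqref{mass}, the set $G'_\pm=\bigcup_i\big(H_i^\pm\cap\pi^{-1}\check Y_i^\pm\big)$ has $\nu_\pm$-measure at least $1-2\e$. By the ergodic theorem there are $\zeta_\pm=(U_\pm,\theta_\pm)\in S$ such that, for all large $L$,
\begin{equation}\label{typical}
|\{r\in[0,L]:\zeta_\pm\cdot(\pm r)\notin G'_\pm\}|\le3\e L .
\end{equation}

\emph{Step 2: an approximate solution joining them.} Let $\e_j\to0$. Lemma \ref{chains}(a) gives an $\e_j$-chain $(U_i,\theta_i)_{0\le i\le n}$ from $\zeta_-$ to $\zeta_+$ that satisfies \eqref{tight} with $\e_j$. Extend it to all $i\in\ZZ$ by the orbits of its endpoints. Take a smooth $\chi$ supported in $(-1,1)$ with $\sum_i\chi(\cdot-i)=1$, and put
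\[
X_j(t)=\sum_i\chi(t/\tau-i)\,U_i(t-i\tau),\qquad t_j=n\tau .
\]
Then $X_j(t)=U_-(t)$ for $t\le0$, and $X_j(t)=U_+(t-t_j)$ for $t\ge t_j$. As $j\to\infty$, $X_j(i\tau+\cdot)-U_i$ tends to zero in $C^\infty(\R\times S^1)$, uniformly in $i$. In particular $(X_j,\sigma)\in Z_0$ for large $j$ and every $\sigma$. Consider the residual
\[
r_j(\sigma,t,x)=\partial_tX_j-\partial_x^2X_j-f(\sigma\cdot t,x,X_j,\partial_xX_j),\qquad d_Y(\sigma,\theta_-)<\e_j .
\]
The base flow is isometric, so \eqref{tight} gives $d_Y(\sigma\cdot i\tau,\theta_i)<2\e_j$ for all $i\in\ZZ$. Hence $r_j$ and each of its derivatives in $(t,x)$ tend to zero, uniformly in $(\sigma,t,x)$.

\emph{Step 3: the forcing.} Let $\Sigma\ni\theta_-$ be a cross-section as in Section 2.1. Its return map is minimal and has no periodic point. For fixed $j$ and all large $L$, there is a compact set $\Sigma_0\subset\Sigma$ in the open $\e_j$-ball about $\theta_-$ such that
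\[
(\sigma,t)\mapsto\sigma\cdot t\quad\text{is injective on }\Sigma_0\times I,\qquad I=[-L-1,\,t_j+L+1],
\]
and the image has measure at least $1/2$. To see this, note that every orbit of the return map enters the ball within a bounded number of steps. Take a Rokhlin tower of measure greater than $3/4$ whose height exceeds the required one by this number. Move each point of its base forward to its first entry into the ball, and pass to a compact subset.

Fix such an $L=L_j\ge t_j+2$ for which \eqref{typical} holds. By compactness, the map remains injective on $\Sigma_1\times I$ for some open neighborhood $\Sigma_1\subset\Sigma$ of $\Sigma_0$ inside the same ball. Let $\chi_1:\Sigma_1\to[0,1]$ be continuous and compactly supported, with $\chi_1=1$ on $\Sigma_0$. Let $\chi_2$ be smooth and supported in the interior of $I$, with $\chi_2=1$ on $[-L,t_j+L]$ and with bounds on its derivatives independent of $j$. Define
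\[
h_j(\sigma\cdot t,x)=\chi_1(\sigma)\chi_2(t)\,r_j(\sigma,t,x),\qquad(\sigma,t)\in\Sigma_1\times I,
\]
and $h_j=0$ elsewhere. Then $h_j\in\cH$ and $h_j\to0$. For every $\sigma\in\Sigma_0$, the function $X_j$ solves the equation with nonlinearity $g=f+h_j$ over $\sigma$ on $[-L,t_j+L]$.

\emph{Step 4: the contradiction.} Fix a large $j$. Apply Lemma \ref{persist} to each pair $(H_i^\pm,\nu_\pm)$ with $\e'=\e/(2q)$, and let $\mu$ be the sum of the resulting measures on $K_R(g)$. The set
\[
\mathcal E=\bigcup_{i,\pm}\{\theta\in\hat Y_i^\pm:\mu_\theta(H_i^\pm)=0\}
\]
has measure at most $2\e$. The tower has measure at least $1/2$, and $|I|\le3L$. By Fubini's theorem and Lemma \ref{support}, we can choose $\sigma\in\Sigma_0$ such that $D=\supp\mu_\sigma$ is drop-free, $\mu_{\sigma\cdot t}=\mu_\sigma\cdot t$ for all $t$, and
\[
|\{t\in I:\sigma\cdot t\in\mathcal E\}|\le12\e L .
\]

Put $I_-=[-L,0]$ and $I_+=[t_j,t_j+L]$. Let $t\in I_-$ satisfy $\zeta_-\cdot t\in G'_-$ and $\sigma\cdot t\notin\mathcal E$. For some $i$ we have $\zeta_-\cdot t\in H_i^-$ and $\theta_-\cdot t\in\check Y_i^-$. Since $d_Y(\sigma\cdot t,\theta_-\cdot t)<\e_j$ and $j$ is large, $\sigma\cdot t\in\hat Y_i^-$. Hence $\mu_{\sigma\cdot t}(H_i^-)>0$, and some $\zeta\in D$ satisfies $\zeta\cdot t\in H_i^-$. This gives the first two conditions in \eqref{good}. The third follows from the first, because $I_+\subset[t,t+3L]$. Thus $|T_-|\ge(1-15\e)L$.

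Since $d_Y(\sigma\cdot t_j,\theta_+)<2\e_j$, the same argument gives $|T_+|\ge(1-15\e)L$. This contradicts Lemma \ref{ascent}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unmixed}{\rm(ii)}]
The functions $f$ and $\phi$ descend to the quotient $Y/\overline{\iota(P\ZZ)}$, and a mixed chain class projects into a mixed chain class. So we may assume that $Y$ is a single periodic orbit or a point. Statements that hold on an invariant subset of $Y$ of full measure then hold everywhere. Let $\nu_-$ be any low measure and $\nu_+$ any high measure on $K$ at level $k$.

\emph{Step 1: no point $(X,\sigma)\in K$ has both supports in its $\omega$-limit set.} Suppose that there is such a point. Put
\[
p_\pm(U,\theta)=\nu_{\pm,\theta}\{(V,\theta)\in G_\pm:\|V(0)-U(0)\|<\eta/2\}.
\]
This function is positive at $\nu_\pm$-almost every point of $G_\pm$. By \eqref{mass}, $\nu_\pm\{p_\pm\ge c\}>1/2$ for some $c>0$. Any two fibres are related by a time shift of length at most $P$. So the ergodic theorem gives $L$ such that, for all $\theta$,
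\begin{equation}\label{rare}
\nu_{\pm,\theta}\big\{\zeta:|\{r\in[0,L]:\zeta\cdot r\notin Q_\pm\}|>3\e L\big\}<c .
\end{equation}

By Fubini's theorem there are $\zeta_\pm=(U_\pm,\theta_\pm)\in\supp\nu_\pm$ such that $p_\pm(\zeta_\pm\cdot r)\ge c$ for a set of $r\in[0,L]$ of measure at least $L/2$. Choose times $t_\pm$ with $t_+>t_-+L$, $\sigma\cdot t_\pm=\theta_\pm$, and $\|X(t_\pm+r)-U_\pm(r)\|<\eta/2$ for $r\in[0,L]$. Put $I_\pm=[t_\pm,t_\pm+L]$ and $D=\supp(\nu_-+\nu_+)_\sigma$.

Let $t=t_\pm+r$ with $p_\pm(\zeta_\pm\cdot r)\ge c$. The first two conditions in \eqref{good} hold on a set of $\nu_{\pm,\sigma}$-measure at least $c$. By \eqref{rare}, the third fails on a set of measure less than $c$. Hence $|T_\pm|\ge L/2$, contrary to Lemma \ref{ascent} with $g=f$.

\emph{Step 2: no chain class carries both measures.} Each $S_\pm=\supp\nu_\pm$ is the $\omega$-limit set of a typical point. Step 1 applies to every pair of a low and a high measure. So $S_-$ is of stable type and $S_+$ is of unstable type.

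Suppose that $S_-$ and $S_+$ lie in one chain class. Choose points $\zeta_\pm\in S_\pm$ that are generic for $\nu_\pm$; they lie on different orbits. For small $\e'$, join them by an $\e'$-chain $\zeta_0=\zeta_-,\dots,\zeta_n=\zeta_+$ that satisfies \eqref{tight} with $\e'$. There is $t$ with $\pi\zeta_-\cdot t=\pi\zeta_+$ and $t-n\tau=o(1)$ as $\e'\to0$. Put $\zeta'=\zeta_+\cdot(-t)$.

The pair $(\zeta_-,\zeta')$ is off the diagonal, and it is chain recurrent in $S_-\times_YS_+$ by Lemma \ref{chains}(b). By both parts of Lemma \ref{pairs}, its difference satisfies the conditions defining $A'$ or those defining $B'$.

In the case of $B'$, a small modification of $(\zeta_-\cdot i\tau,\zeta_i)$ is an $o(1)$-chain in $S_-\times_YK$ from $\Delta$ to $B'$. In the case of $A'$, a small modification of $(\zeta'\cdot i\tau,\zeta_i)$ is an $o(1)$-chain in $S_+\times_YK$ from $A'$ to $\Delta$. Either chain leads from an attractor to its dual repeller. This is impossible for small $\e'$.
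\end{proof}

\section{Minimal sets of arbitrary equations}

In this section $f\in\cF$ is arbitrary.

\begin{theorem}\label{minimal}
Let $M\subset K_R(f)$ be a minimal set. There is a residual invariant set $Y_0\subset Y$ such that $M_\theta$ is drop-free for all $\theta\in Y_0$. For each $x_0\in S^1$, $\ev$ maps $M\cap\pi^{-1}Y_0$ homeomorphically onto a subset of $\R^2\times Y_0$.
\end{theorem}

For a compact metric flow over $Y$, call $\theta$ \emph{regular} if $\pi$ is open at every point over $\theta$. These $\theta$ are the continuity points of the upper semicontinuous fibre map, so they form a residual invariant set. If the flow is minimal, it follows that each nonempty open set has a projection with nonempty interior. We say that two open sets \emph{overlap} if the intersection of their projections has nonempty interior.

\begin{lemma}\label{return}
Let $M$ be a compact metric minimal flow over $Y$, let $O_1,O_2\subset M$ be overlapping open sets, and let $T>0$. Then some pair in $O_1\times_YO_2$ returns to $O_1\times_YO_2$ at a time greater than $T$.
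\end{lemma}

The first step of the proof is Glasner's construction \cite{Gl}. The second is a form of the weak mixing of open proximal extensions (cf.\ \cite{vdW}).

\begin{proof}
\emph{Step 1.} Consider the compact flow of all probabilities on $M$ that are carried by a single fibre. By Zorn's lemma it has a subset $\mathcal P$ that is minimal among nonempty closed invariant sets with convex fibres. Let $N\subset\mathcal P$ be a minimal subflow. The barycenters of probabilities carried by single fibres of $N$ form a closed invariant subset of $\mathcal P$ with convex fibres, so they fill $\mathcal P$. By Milman's theorem, $N$ contains the extreme points of all fibres of $\mathcal P$. In particular, $N$ is the only minimal subflow of $\mathcal P$.

Let $\lambda_1,\dots,\lambda_n$ lie in one fibre of $N$. The $\omega$-limit set of their average contains $N$, and hence an extreme point. So all $\lambda_i\cdot t$ converge to this point along some sequence $t\to\infty$. By minimality, they lie simultaneously in any prescribed nonempty open subset of $N$ at arbitrarily large times.

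\emph{Step 2.} Let $N_1,N_2\subset N$ be overlapping open sets. We claim that for some $t'>T$ the sets $N_1\cap N_1\cdot(-t')$ and $N_2\cap N_2\cdot(-t')$ overlap.

After shrinking the sets, we may assume that $\pi N_1=\pi N_2$. Fix $\theta$ regular for $N$, and times $s_1,\dots,s_n$ such that the sets $N_2\cdot(-s_i)$ cover $N$. For each $i$ with $\theta\cdot s_i\in\pi N_1$, choose $\lambda_i\in N_\theta$ with $\lambda_i\cdot s_i\in N_1$. By Step 1 there is $t>T+\max s_i$ such that all $\lambda_i\cdot t$ lie in $N_1$. Choose $\lambda\in N_\theta$ with $\lambda\cdot t\in N_2$, and then $i$ with $\lambda\cdot s_i\in N_2$. The pair $(\lambda_i,\lambda)$ lies in $N_1\times N_2$ at both times $s_i$ and $t$. Since $\theta\cdot s_i$ is regular, the claim holds with $t'=t-s_i$.

\emph{Step 3.} Finitely many translates of any nonempty open subset of $M$ cover $M$. So such a subset has positive measure for some $\lambda\in N$. We may assume that $\pi O_1=\pi O_2$. For small $c_1>0$, the open set $N_1=\{\lambda\in N:\lambda(O_1)>c_1\}$ is nonempty. Let $Y_1$ be the interior of $\pi N_1$. For small $c_2>0$, the open set
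\[
N_2=\{\lambda\in N:\lambda(O_2\cap\pi^{-1}Y_1)>c_2\}
\]
is nonempty, and it overlaps $N_1$.

Iterating Step 2, we find $\lambda,\lambda'$ in one fibre and $n>1/(c_1c_2)$ times $r_i$, more than $T$ apart, with $(\lambda,\lambda')\cdot r_i\in N_1\times N_2$. Each of the sets $(O_1\times_YO_2)\cdot(-r_i)$ has $\lambda\times\lambda'$-measure greater than $c_1c_2$. So two of them intersect.
\end{proof}

\begin{proof}[Proof of Theorem \ref{minimal}]
Let $Y_0$ be the set of regular points for $M$. Suppose that a pair over $\theta\in Y_0$ is not drop-free. Choose times $s<t$ at which its difference has only simple zeros and $z(v(s))>z(v(t))$. The two points have neighborhoods $O_1,O_2$ such that all pairs in $O_1\times_YO_2$ have these same zero numbers at times $s$ and $t$. By Lemma \ref{zero}, no such pair returns to $O_1\times_YO_2$ after a time greater than $t-s$. But $O_1$ and $O_2$ overlap, since $\theta$ is regular. This contradicts Lemma \ref{return}.

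Thus $\ev$ is injective on each fibre over $Y_0$. The continuity of its inverse follows from the compactness of $M$.
\end{proof}

\section{Examples}

We finally show that Theorem A does not extend to all equations, in any fixed dimension. Let $N\ge1$ and
\[
\cW=\Big\{\sum_{n=1}^Nc_n\cos nx:\ \sum_{n=1}^N|c_n|\le\tfrac1{64}\Big\}.
\]

\begin{theorem}\label{example}
There are a solenoid $Y$, a nonlinearity $f(\theta,x,u)$ in $\cF$, and a bounded solution of \eqref{eq} whose $\omega$-limit set contains $(1+\cW)\times\{0\}$.
\end{theorem}

\begin{proof}
We use successive periodic approximations. The solution is strongly unstable most of the time, but it makes rare and increasingly long stays near $u=0$, where the equation is close to the heat equation.

Let $(w_j)$ be a sequence in $\cW$ with $w_0=0$ that accumulates at every point of $\cW$. Put $d_j=8^{-j}$. Let $\psi:\R\to[0,1]$ be smooth, with $\psi=0$ on $(-\infty,1/4]$ and $\psi=1$ on $[1/3,\infty)$. Numbers $\ell_j\ge3$, depending only on $j$ and $N$, will be fixed below.

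We construct $P_j$-periodic smooth functions $f_j(t,x,u)$, $U_j(t,x)$ and $\lambda_j(t)$, where $\lambda_j$ has mean greater than $N^2$, together with numbers $a_j\ge3j$ and $b_j\ge a_j+\ell_j$. Writing
\[
U_j^w(t)=U_j(t)+\exp\Big(\int_0^t\lambda_j\Big)\,e^{t\partial_x^2}(w-w_j),\qquad w\in\cW,
\]
we require the following.
\begin{itemize}
\item[(E1)] $U_j$ solves $u_t=u_{xx}+f_j(t,x,u)$, and $U_j(0)=1+w_j$.
\item[(E2)] $f_j=0$ for $u\le d_j/4$, and $\lambda_j=0$ on $[0,b_j]$. For $t\in[a_j,b_j]$, we have $U_j=d_j$ and $f_j=0$ for $u\le2d_j$.
\item[(E3)] There is $\kappa_j>0$ such that, for $t\le b_j$ and $w\in\cW$, we have $d_j/2\le U_j^w\le2-\kappa_j$, and $\partial_uf_j(t,x,u)=\lambda_j(t)$ whenever $|u-U_j^w(t,x)|\le\kappa_j$.
\end{itemize}
Since $\cW$ is convex, (E1) and (E3) imply that every $U_j^w$ is a solution for $t\le b_j$.

For $j=0$, take $a_0=0$, $b_0=\ell_0$, $U_0=1$ and $f_0=\lambda_0(t)\psi(u)(u-1)$. Here $\lambda_0\ge0$ is smooth and periodic and vanishes on $[0,b_0]$. It is chosen so large elsewhere that its mean exceeds $N^2$ and $\int_t^0(\lambda_0-N^2)\ge-1$ for $t\le0$.

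\emph{The inductive step.} We drop the index $j$, except in $w_j$, and use primes for $j+1$. Choose a multiple $Q$ of $P$ with $Q+a\ge b+\ell'$. Then choose a large $A>0$, and finally a large even multiple $P'\ge16(P+Q+A+b)$ of $P$. Define the $P'$-periodic function $U'$ on $[-P'/2,P'/2]$ by
\[
U'(t)=\begin{cases}
U(t)+\psi(t+A+1)\big(U^{w'}(t)-U(t)\big),&t\le a,\\[2pt]
d+(d'-d)\,\psi\big(\frac{t-a}{b-a}\big)+\psi(b-t)\,e^{t\partial_x^2}(w'-w_j),&a\le t\le b,\\[2pt]
d'+(d-d')\,\psi\big(\frac{t-Q-a}{b-a}\big),&b\le t\le Q+b,\\[2pt]
U(t),&t\ge Q+b.
\end{cases}
\]
It is smooth by (E2). For $t\ge a$ and $w,\tilde w\in\cW$,
\begin{equation}\label{small}
|e^{t\partial_x^2}(w-\tilde w)|\le e^{-a}/32\le d'/4 .
\end{equation}
In particular $U'\ge3d'/4$. Put
\[
r=U'_t-U'_{xx}-f(t,x,U'),\qquad f'=f+\psi(u/d')\,r(t,x),\qquad a'=b,\qquad b'=Q+a.
\]
Let $\lambda'=0$ on $[a,Q+b]+P'\ZZ$, and $\lambda'=\lambda$ elsewhere.

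Modulo $P'$, the function $r$ is supported in $[-A-1,-A]\cup[a,b]\cup[Q+a,Q+b]$. On the first interval, its $C^j$-norm tends to zero as $A\to\infty$, because $\lambda$ has mean greater than $N^2$. On the other two, $f(t,x,U')=0$, and the $C^j$-norm of $r$ is at most $C(j,N)/\ell_j$. So we can fix $\ell_j$ in advance, and take $A$ large, to obtain
\begin{equation}\label{cauchy}
\|f'-f\|_{C^j}\le2^{-j}.
\end{equation}

Properties (E1) and (E2) for $j+1$ follow from the definitions. We check (E3) on three intervals.

On $[-A,a]$ we have $U'^w=U^w$ and $f'=f$, so (E3) is inherited.

On $[a,b']$, estimate \eqref{small} gives $U'^w\ge d'/2$. It also gives $U'^w\le d+d'/2$ on $[a,b]$, and $U'^w\le5d'/4$ on $[b,b']$. So $f=0$ and $\psi(u/d')=1$ in a uniform neighborhood of $U'^w$, and $\partial_uf'=0=\lambda'$ there.

It remains to consider $t\le-A$. By the same observations and the convexity of $\cW$, the identity $\partial_uf'=\lambda'$ holds at all times when $|u-U'|\le\min\{\kappa,d'/4\}$. Also $U'\le\max\{2-\kappa,33/32\}$. If $P'$ is large compared with $Q+b$, then $\lambda'$ has mean greater than $N^2$, and
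\[
\int_t^0(\lambda'-N^2)\ge c|t|-C\qquad(t\le0),
\]
with $c,C>0$ independent of $A$ and $P'$. Hence $\sup_{t\le-A}|U'^w-U'|$ is as small as we wish when $A$ is large. This proves (E3) and completes the induction.

\emph{Passage to the limit.} Let $Y=\varprojlim\R/P_j\ZZ$. By \eqref{cauchy}, the $f_j$ converge in $\cF$ to some $f$. Put $s_j=(P_1+\dots+P_j)/2\le P_j$. Since $s_{j+1}\equiv s_j$ modulo $P_j$, these numbers define a point $\theta\in Y$.

We have $U_{j+1}=U_j$ on $[P_{j+1}/4,3P_{j+1}/4]$. Therefore $U_{j+1}(t+s_{j+1})=U_j(t+s_j)$ for $|t|\le P_{j+1}/8$, and the formula
\[
u(t)=U_j(t+s_j),\qquad|t|\le P_{j+1}/8,
\]
defines an entire solution of \eqref{eq} over $\theta$. It takes values in $(0,2)$, where $f$ is bounded, so it is bounded in $C^1(S^1)$. At the times $t_j=2P_j-s_j\to\infty$ we have $u(t_j)=1+w_j$ and $\theta\cdot t_j\to0$. Since $(w_j)$ accumulates at every point of $\cW$, the theorem follows.
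\end{proof}

\end{document}
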